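\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{The Monge problem in Wiener space without transport rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cavalletti's theorem: between two absolutely continuous
probability measures on an abstract Wiener space there is an invertible transport
map that is optimal for the Cameron--Martin distance. An exchange argument and
Lusin's theorem replace the decomposition of the space into transport rays.
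\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{S:intro}

Let $\gamma$ be a centred non-degenerate Gaussian measure on an infinite
dimensional separable Banach space $X$. Write $|\cdot|$ for the norm of its
Cameron--Martin space $H$, with the convention $|h|=+\infty$ for $h\notin H$.
Given $\mu,\nu\in\mathcal P(X)$, the Monge problem is
\begin{equation}\label{E:monge}
\min_{T:\,T_\sharp\mu=\nu}\int_X |T(x)-x|\,\mu(dx).
\end{equation}
Cavalletti \cite{Cav} proved that it has an invertible solution whenever
$\mu,\nu\ll\gamma$. We give a simpler proof under the same hypotheses.

We first describe the earlier work. In $\R^d$, Sudakov \cite{Sud} proposed to
reduce the problem to lower dimensional ones, but his argument had a gap. Complete
proofs for the Euclidean norm are due to Evans and Gangbo \cite{EG}, Caffarelli,
Feldman and McCann \cite{CFM}, Trudinger and Wang \cite{TW}, and Ambrosio and
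Pratelli \cite{AP}. The selection of a plan by a secondary variational problem,
used in \cite{AP} and by Ambrosio, Kirchheim and Pratelli \cite{AKP}, led to the
solution for general norms by Caravenna \cite{Car} and by Champion and De Pascale
\cite{CDP1,CDP2}. The last two authors use Lebesgue density points in place of a
reduction to dimension one.

In Wiener space, Feyel and \"Ust\"unel \cite{FU} treated the quadratic cost. For
\eqref{E:monge}, the proof in \cite{Cav} relies on the theory of Bianchini and
Cavalletti \cite{BC}. It partitions the transport set into rays, disintegrates the
marginals along them, shows that the endpoints are negligible and that the
conditional measures have no atoms, and glues one dimensional maps together.
Nolot \cite{Nol1} followed this scheme for a fractional Sobolev norm. In
\cite{Nol2} he adapted the method of Champion and De Pascale to a Hilbert space,
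with the ambient norm as cost and marginals of finite entropy. That argument needs
the Lebesgue differentiation theorem, which fails for some Gaussian measures, and
so it assumes a fast decay of the eigenvalues of the covariance.

\subsection{Overview of the paper}
\label{Ss:over}

Let $\Pi(\mu,\nu)$ be the set of transference plans, that is, of probability
measures on $X\times X$ with marginals $\mu$ and $\nu$. Set
\[
\I(\pi):=\int|y-x|\,d\pi,\qquad
\J(\pi):=\int\sqrt{1+|y-x|^2}\,d\pi,\qquad
T_t(x,y):=(1-t)x+ty.
\]
Note that $\J\le 1+\I$.

\begin{definition}\label{D:plans}
A plan $\pi\in\Pi(\mu,\nu)$ is \emph{doubly optimal} if $\I(\pi)<\infty$, $\pi$
minimizes $\I$ on $\Pi(\mu,\nu)$, and $\pi$ minimizes $\J$ among the minimizers of
$\I$. It is \emph{regular} if for every $\delta>0$ there is $M>0$ such that
\begin{equation}\label{E:regular}
T_{t\,\sharp}\pi(B)\le M\gamma(B)+\delta
\qquad\text{for all } t\in[0,1] \text{ and all Borel } B\subset X.
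\end{equation}
\end{definition}

The main point is the following criterion.

\begin{theorem}[Proposition \ref{P:map}]
A regular doubly optimal plan is induced by a Borel map.
\end{theorem}

The idea is this. Let $b(x)$ be the mean displacement of the mass that starts at
$x$. In a doubly optimal plan, if some mass goes from $x$ to $y$, then the mass
starting at the intermediate point $T_t(x,y)$ moves in the same direction at least
as far as $y$. Hence
\[
|b(T_t(x,y))|\ge(1-t)|y-x|.
\]
Regularity and Lusin's theorem allow us to let $t\to0$, which gives
$|b(x)|\ge|y-x|$. Finally, a random vector in a Hilbert space that is never longer
than its mean is constant.

A regular doubly optimal plan is obtained as a weak limit of optimal plans for
smooth convex costs in finite dimension. Applying the criterion in both
directions gives the result of \cite{Cav}.

\begin{theorem}[Theorem \ref{T:main}]
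If $\mu,\nu\ll\gamma$, then \eqref{E:monge} has an invertible solution.
\end{theorem}

The proof uses no transport rays, analytic sets, measurable selections or
differentiation theorem for $\gamma$. Unlike \cite{Cav}, it does not use the
solution of the Monge problem in $\R^d$, and it needs no separate argument for
unbounded densities.

Several ingredients are borrowed. The functional $\J$ and the double limit of
Section \ref{S:approx} appear in \cite{Nol2}, which together with \cite{Cav} is
the closest earlier work. The inequality obtained by exchange in Proposition
\ref{P:exchange} is an almost everywhere form of the monotonicity property of
\cite{CDP1,CDP2}. The Jacobian computation of Section \ref{S:finite} is McCann's
\cite{McC}, applied to the maps of Gangbo and McCann \cite{GM}; see also
\cite[Theorem 6.2.7]{AGS}. Its use as a dimension-free estimate for
\eqref{E:monge} comes from \cite{Cav}. The comparison of a measure with its
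evolution for a short time is found in \cite{BC,Cav} and, for the quadratic cost,
in Gigli's paper \cite{Gig}. What we add is the passage from the exchange
inequality to a map through the mean displacement, and the form
\eqref{E:regular} of the estimate, which covers all absolutely continuous
marginals at once.

\subsection{Structure of the paper}

Sections \ref{S:preli} and \ref{S:wiener} collect the textbook facts that we use.
The criterion is proved in Section \ref{S:criterion}. Section \ref{S:approx}
constructs a doubly optimal plan, and Section \ref{S:finite} gives the estimate
that makes it regular. Section \ref{S:solu} concludes the proof. The symbols are
listed in Section \ref{S:notation}.

\section{Preliminaries}
\label{S:preli}

\subsection{Comparison of measures}

Let $\alpha,\beta$ be finite nonnegative Borel measures on a Polish space and let
$\delta>0$. We write $\alpha\le\beta+\delta$ if $\alpha(B)\le\beta(B)+\delta$ for
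every Borel set $B$. This relation is preserved when both measures are pushed
forward by the same map.

\begin{lemma}\label{L:compare}
\leavevmode
\begin{enumerate}
\item If $\alpha\ll\beta$, then for every $\delta>0$ there is $M$ such that
$\alpha\le M\beta+\delta$.
\item If $\alpha_n\le\beta_n+\delta$ and $\alpha_n\to\alpha$, $\beta_n\to\beta$
weakly, then $\alpha\le\beta+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $M$ with $\alpha(\{d\alpha/d\beta>M\})\le\delta$. For (2), observe
that $\alpha\le\beta+\delta$ holds if and only if
$\int\varphi\,d\alpha\le\int\varphi\,d\beta+\delta$ for all continuous $\varphi$
with values in $[0,1]$. One implication follows by integrating over the level sets
of $\varphi$, the other by approximating $1_B$ in $L^1(\alpha+\beta)$.
\end{proof}

\subsection{Optimal plans and potentials}

On a Polish space, a family of plans with tight marginals is tight, and
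$\Pi(\mu,\nu)$ is weakly compact. The integral of a nonnegative lower
semicontinuous cost is weakly lower semicontinuous, so optimal plans exist
\cite[Chapter 4]{Vil}. We need duality only in $\R^d$.

\begin{theorem}[Kantorovich duality, {\cite[Theorem 5.10(ii)]{Vil}}]\label{T:dual}
Let $c:\R^d\to[0,\infty)$ be continuous, and let $\pi$ be an optimal plan of
finite cost for $c(y-x)$. There is a function $u:\R^d\to\R\cup\{+\infty\}$, not
identically $+\infty$ and of the form $u(x)=\sup_y\{v(y)-c(y-x)\}$, such that
$\pi$ is concentrated on
\[
\Gamma:=\big\{(x,y):\ x\text{ minimizes } z\mapsto u(z)+c(y-z)\big\}.
\]
\end{theorem}

\subsection{Differentiability and change of variables}

A map $F:E\to\R^d$, with $E\subset\R^d$ Borel, is \emph{differentiable along $E$}
if there is a Borel matrix field $DF$ such that, for every $x\in E$,
\[
F(x')=F(x)+DF(x)(x'-x)+o(|x'-x|)\qquad\text{as } x'\to x,\ x'\in E.
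\]

\begin{theorem}[Alexandrov, {\cite[Theorem 14.25]{Vil}}]\label{T:alex}
Let $u:\R^d\to\R$ be such that $u+\Lambda|\cdot|^2/2$ is convex for some
$\Lambda$. There is a Borel set $E_0$ of full Lebesgue measure such that $u$ has a
second order Taylor expansion at each point of $E_0$, with symmetric Hessian
$D^2u$, and $\nabla u$ is differentiable along $E_0$ with differential $D^2u$.
\end{theorem}

If $F$ is differentiable along $E$, then $E$ is a countable union of Borel sets on
which $F$ is Lipschitz. The area formula therefore applies, in the following form.

\begin{theorem}[Area formula, {\cite[Section 5.5]{AGS}}]\label{T:area}
Let $F$ be differentiable along $E$, and let $A\subset E$ and $g\ge0$ be Borel.
Then $F(A)$ is Lebesgue measurable and
\[
\int_{F(A)}g(y)\,dy\le\int_A g(F(x))\,|\det DF(x)|\,dx,
\]
with equality if $F$ is injective.
\end{theorem}

\section{The abstract Wiener space}
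\label{S:wiener}

The following facts can be found in \cite{Bog}. The space
$(H,\langle\cdot,\cdot\rangle)$ is a separable Hilbert space, continuously
embedded in $X$. Its closed balls are closed in $X$. Thus $|\cdot|$ is lower
semicontinuous on $X$, and $\I$ and $\J$ are weakly lower semicontinuous on
$\mathcal P(X\times X)$.

There are an orthonormal basis $\{e_i\}$ of $H$ and functionals $\hat e_i\in X^*$
such that $\hat e_i(h)=\langle e_i,h\rangle$ for $h\in H$. Under $\gamma$ the
$\hat e_i$ are independent standard Gaussian variables. The projections
$P_dx:=\sum_{i\le d}\hat e_i(x)e_i$ satisfy $|P_dh|\le|h|$, and $P_dx\to x$ in $X$
for $\gamma$-a.e.\ $x$ \cite[Theorem 3.5.1]{Bog}. Hence, for $\mu,\nu\ll\gamma$,
the measures
\[
\gamma_d:=P_{d\,\sharp}\gamma,\qquad
\mu_d:=P_{d\,\sharp}\mu,\qquad
\nu_d:=P_{d\,\sharp}\nu
\]
converge weakly to $\gamma$, $\mu$, $\nu$. We identify $(P_dX,|\cdot|)$ with
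Euclidean $\R^d$, so that $\gamma_d$ is the standard Gaussian measure.

\section{From plans to maps}
\label{S:criterion}

In this section $\pi\in\Pi(\mu,\nu)$ is regular and doubly optimal. By
\eqref{E:regular} we can write $T_{t\,\sharp}\pi=\rho_t\gamma$, with
$\rho_t:X\to[0,\infty)$ Borel. In particular $\mu=\rho_0\gamma$.

Let $\pi_x$ be the conditional law of $y$ given $x$, so that
$\pi(dx\,dy)=\pi_x(dy)\mu(dx)$. After setting $\pi_x:=\delta_x$ on a
$\mu$-negligible Borel set, we have $\int|y-x|\,\pi_x(dy)<\infty$ for every $x$.
Define
\[
b(x):=\int(y-x)\,\pi_x(dy)\in H,\qquad
f(x):=\begin{cases}|b(x)|&\text{if }\rho_0(x)>0,\\
+\infty&\text{if }\rho_0(x)=0.\end{cases}
\]
The coordinates $\langle e_i,b(x)\rangle=\int\hat e_i(y-x)\,\pi_x(dy)$ are Borel
functions of $x$, so $b$ and $f$ are Borel.

\begin{proposition}\label{P:exchange}
For every $t\in(0,1)$,
\begin{equation}\label{E:exchange}
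f(T_t(x,y))\ge(1-t)|y-x|\qquad\text{for $\pi$-a.e.\ }(x,y).
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1.} We couple each trip from $x$ to $y$ with the trips that start at its
intermediate point. For $(x,y,w)\in X^3$ write
\[
z:=T_t(x,y),\qquad h:=y-x,\qquad k:=w-z,
\]
and define a measure on $X^3$ by
\[
\eta(dx\,dy\,dw):=\theta(z)\,\pi_z(dw)\,\pi(dx\,dy),\qquad
\theta:=\frac{\rho_0}{2(1+\rho_0+\rho_t)}.
\]
The image of $\eta$ under $(x,y)$ is $\theta(z)\pi$, and its image under $(z,w)$
is $\pi_z(dw)\,\theta(z)\rho_t(z)\gamma(dz)$. Since $\theta\le1/2$ and
$\theta\rho_t\le\rho_0/2$, both images are at most $\pi/2$. In particular $|h|$
and $|k|$ are $\eta$-integrable.

{\it Step 2.} We claim that the Borel set
\[
B:=\big\{(x,y,w):\ h,k\in H,\ \langle k,h\rangle<(1-t)|h|^2\big\}
\]
is $\eta$-negligible. Let $\eta_B$ be the restriction of $\eta$ to $B$, and
exchange the destinations $y$ and $w$:
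\[
\tilde\pi:=\pi-(x,y)_\sharp\eta_B-(z,w)_\sharp\eta_B
+(x,w)_\sharp\eta_B+(z,y)_\sharp\eta_B .
\]
This measure is nonnegative by Step 1, and it has the same marginals as $\pi$. The
new displacements are $w-x=k+th$ and $y-z=(1-t)h$, so
\[
\I(\tilde\pi)-\I(\pi)=\int_B\big(|k+th|-|k|-t|h|\big)\,d\eta .
\]
The integrand is nonpositive. As $\pi$ minimizes $\I$, so does $\tilde\pi$, and
the integrand vanishes $\eta$-a.e.\ on $B$. On $B$ we have $h\ne0$, so equality in
the triangle inequality gives $k=\lambda h$ with $\lambda\ge0$. The definition of
$B$ then gives $\lambda<1-t$.

Thus, $\eta$-a.e.\ on $B$, the new lengths $(\lambda+t)|h|$ and $(1-t)|h|$ lie
strictly between the old lengths $\lambda|h|$ and $|h|$, and have the same sum.
Since $r\mapsto\sqrt{1+r^2}$ is strictly convex, $\eta(B)>0$ would imply
$\J(\tilde\pi)<\J(\pi)$, contrary to double optimality. This proves the claim.

{\it Step 3.} If $\rho_0(z)=0$, the inequality in \eqref{E:exchange} is trivial.
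For $\pi$-a.e.\ $(x,y)$ with $\rho_0(z)>0$ we have $\theta(z)>0$, so Step 2 gives
$\langle w-z,h\rangle\ge(1-t)|h|^2$ for $\pi_z$-a.e.\ $w$. Integrating in $w$ we
get $\langle b(z),h\rangle\ge(1-t)|h|^2$, and hence $|b(z)|\ge(1-t)|h|$.
\end{proof}

\begin{proposition}\label{P:map}
The plan $\pi$ is concentrated on the graph of the Borel map $T:=\Id+b$.
\end{proposition}

\begin{proof}
{\it Step 1.} Fix $\delta>0$ and take $M$ as in \eqref{E:regular}. By Lusin's
theorem there is a compact set $K\subset X$ such that
$M\gamma(X\setminus K)\le\delta$ and the restriction $f:K\to[0,+\infty]$ is
continuous. By \eqref{E:regular} at the times $0$ and $1/n$, the sets
\[
G_n:=\big\{(x,y):\ x\in K,\ T_{1/n}(x,y)\in K\big\},\qquad n\ge2,
\]
satisfy $\pi(G_n)\ge1-4\delta$. So the set $G$ of pairs that belong to infinitely
many $G_n$ satisfies $\pi(G)\ge1-4\delta$ as well. For $(x,y)\in G$ we have
$f(T_{1/n}(x,y))\to f(x)$ along a subsequence, and \eqref{E:exchange} gives
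$f(x)\ge|y-x|$ for $\pi$-a.e.\ $(x,y)\in G$. Since $\delta$ is arbitrary and
$f=|b|$ $\mu$-a.e.,
\[
|y-x|\le|b(x)|\qquad\text{for $\pi$-a.e.\ }(x,y).
\]

{\it Step 2.} It follows that, for $\mu$-a.e.\ $x$,
\[
\int|y-x-b(x)|^2\,\pi_x(dy)=\int|y-x|^2\,\pi_x(dy)-|b(x)|^2\le0 .
\]
Therefore $y=x+b(x)$ for $\pi$-a.e.\ $(x,y)$.
\end{proof}

\section{Approximation by smooth costs}
\label{S:approx}

Let $\mu,\nu\ll\gamma$, and assume that $\I$ is finite at some element of
$\Pi(\mu,\nu)$. For $\ve>0$ set
\[
c_\ve(h):=\sqrt{\ve^4+|h|^2}+\ve\sqrt{1+|h|^2}.
\]
The first term lies between $|h|$ and $|h|+\ve^2$. On $\R^d$ the function $c_\ve$
is smooth and Lipschitz, and its Hessian is bounded and positive definite at every
point.

Let $\pi_{\ve,d}\in\Pi(\mu_d,\nu_d)$ be optimal for the cost $c_\ve(y-x)$. The
marginals converge weakly, so they are tight. Hence, for each $\ve$, a subsequence
of $(\pi_{\ve,d})_d$ converges weakly to some $\pi_\ve\in\Pi(\mu,\nu)$. Let
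$\pi\in\Pi(\mu,\nu)$ be a weak limit of $\pi_\ve$ along a sequence $\ve\to0$.

\begin{proposition}\label{P:limit}
Each $\pi_{\ve,d}$ has finite cost, and $\pi$ is doubly optimal.
\end{proposition}

\begin{proof}
Let $\sigma$ be any minimizer of $\I$ on $\Pi(\mu,\nu)$. Comparing $\pi_{\ve,d}$
with $(P_d\times P_d)_\sharp\sigma$ and using $|P_dh|\le|h|$, we find
\begin{align*}
\I(\pi_{\ve,d})+\ve\J(\pi_{\ve,d})
&\le\int c_\ve(y-x)\,d\pi_{\ve,d}\\
&\le\int c_\ve(y-x)\,d\sigma\le\I(\sigma)+\ve\J(\sigma)+\ve^2<\infty .
\end{align*}
By lower semicontinuity,
\[
\I(\pi_\ve)+\ve\J(\pi_\ve)\le\I(\sigma)+\ve\J(\sigma)+\ve^2 .
\]
Letting $\ve\to0$ gives $\I(\pi)\le\I(\sigma)$. Since $\I(\pi_\ve)\ge\I(\sigma)$,
the same inequality gives $\J(\pi_\ve)\le\J(\sigma)+\ve$, and so
$\J(\pi)\le\J(\sigma)$.
\end{proof}

\section{A dimension-free estimate}
\label{S:finite}

\begin{theorem}\label{T:finite}
Let $c:\R^d\to[0,\infty)$ be smooth and Lipschitz, with $0<D^2c\le\Lambda\,\Id$
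everywhere. Let $\alpha,\beta\ll\gamma_d$ be probability measures such that
$\alpha\le M\gamma_d+\delta$ and $\beta\le M\gamma_d+\delta$. If
$\sigma\in\Pi(\alpha,\beta)$ is an optimal plan of finite cost for $c(y-x)$, then
\[
T_{t\,\sharp}\sigma\le M\gamma_d+2\delta\qquad\text{for all }t\in[0,1].
\]
\end{theorem}

\begin{proof}
The cases $t=0$ and $t=1$ hold by assumption, so fix $t\in(0,1)$.

{\it Step 1.} Take $u$ and $\Gamma$ from Theorem \ref{T:dual}. The formula for $u$
and the assumptions on $c$ show that $u$ is finite and Lipschitz, and that
$u+\Lambda|\cdot|^2/2$ is convex. The set $\Gamma$ is closed, so its projection on
the first factor is $\sigma$-compact. Let $E$ be the intersection of this
projection with the set $E_0$ of Theorem \ref{T:alex}. Then $E$ is Borel and
$\alpha(E)=1$.

For $(x,y)\in\Gamma$ with $x\in E$, the conditions for a minimum at $x$ read
\[
\nabla u(x)=\nabla c(y-x),\qquad D^2u(x)+C\ge0,\qquad\text{where } C:=D^2c(y-x).
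\]
The map $\nabla c$ is a diffeomorphism onto an open set. Hence $y=x+\xi(x)$, where
$\xi:=(\nabla c)^{-1}\circ\nabla u$ is differentiable along $E$. For $s\in[0,1]$
define $F_s:=\Id+s\xi$ on $E$, so that $T_{s\,\sharp}\sigma=F_{s\,\sharp}\alpha$.
The matrix $DF_1=C^{-1}(C+D^2u)$ is similar to $C^{-1/2}(C+D^2u)C^{-1/2}$, so its
eigenvalues $\lambda_1,\dots,\lambda_d$ are real and nonnegative.

{\it Step 2.} The map $F_t$ is injective. Indeed, suppose that $F_t(x)=F_t(x')$,
and put $h=\xi(x)$, $h'=\xi(x')$. Then $x-x'=t(h'-h)$. Adding the inequalities
that express $(x,x+h)\in\Gamma$ and $(x',x'+h')\in\Gamma$, we obtain
\begin{align*}
c(h)+c(h')&\le c(x+h-x')+c(x'+h'-x)\\
&=c\big((1-t)h+th'\big)+c\big(th+(1-t)h'\big).
\end{align*}
Strict convexity forces $h=h'$, and so $x=x'$.

{\it Step 3.} The Jacobian of $F_s$ with respect to $\gamma_d$ is
\[
J_s(x):=\exp\Big(\frac{|x|^2-|F_s(x)|^2}{2}\Big)
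\prod_{j=1}^d\big(1-s+s\lambda_j(x)\big).
\]
By Theorem \ref{T:area}, $\gamma_d(F_s(A))\le\int_AJ_s\,d\gamma_d$ for every Borel
$A\subset E$, with equality for $s=t$. The convexity of $|\cdot|^2$ and the
inequality $1-t+t\lambda\ge\lambda^t$ give
\[
J_t\ge (J_1)^t\ge\min\{1,J_1\}.
\]
Given a Borel set $B$, split $A:=F_t^{-1}(B)$ into $A_0:=A\cap\{J_1\ge1\}$ and
$A_1:=A\cap\{J_1<1\}$. Then
\[
\gamma_d(A_0)+\gamma_d(F_1(A_1))\le\int_A\min\{1,J_1\}\,d\gamma_d
\le\int_AJ_t\,d\gamma_d=\gamma_d(F_t(A))\le\gamma_d(B).
\]
Since $\beta=F_{1\,\sharp}\alpha$, we conclude that
\[
T_{t\,\sharp}\sigma(B)=\alpha(A_0)+\alpha(A_1)
\le\alpha(A_0)+\beta(F_1(A_1))\le M\gamma_d(B)+2\delta.\qedhere
\]
\end{proof}

\section{Solution}
\label{S:solu}

\begin{theorem}[Cavalletti \cite{Cav}]\label{T:main}
Let $\mu,\nu\in\mathcal P(X)$ satisfy $\mu,\nu\ll\gamma$. Then the minimum in
\eqref{E:monge} equals $\min_{\Pi(\mu,\nu)}\I$ and is attained by a Borel map $T$
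that is invertible: there is a Borel map $S$ such that $S\circ T=\Id$ $\mu$-a.e.\
and $T\circ S=\Id$ $\nu$-a.e.
\end{theorem}

\begin{proof}
Suppose first that some plan has finite cost, and let $\pi$ be the doubly optimal
plan of Proposition \ref{P:limit}.

{\it Step 1.} The plan $\pi$ is regular. Given $\delta>0$, Lemma
\ref{L:compare}(1) provides $M$ such that $\mu,\nu\le M\gamma+\delta/2$. Pushing
forward by $P_d$ gives $\mu_d,\nu_d\le M\gamma_d+\delta/2$ and
$\mu_d,\nu_d\ll\gamma_d$. By Theorem \ref{T:finite},
\[
T_{t\,\sharp}\pi_{\ve,d}\le M\gamma_d+\delta
\qquad\text{for all $\ve$, $d$ and $t\in[0,1]$.}
\]
As $T_t$ is continuous, Lemma \ref{L:compare}(2) allows us to let $d\to\infty$ and
then $\ve\to0$ along the chosen sequences. This gives \eqref{E:regular}.

{\it Step 2.} By Proposition \ref{P:map}, $\pi=(\Id,T)_\sharp\mu$ for a Borel map
$T$. Every transport map induces a plan with the same cost, so $T$ solves
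\eqref{E:monge}. The image of $\pi$ under $(x,y)\mapsto(y,x)$ is a regular doubly
optimal element of $\Pi(\nu,\mu)$, so it is induced by a Borel map $S$. Thus
$y=T(x)$ and $x=S(y)$ for $\pi$-a.e.\ $(x,y)$, which proves that $T$ is
invertible.

If no plan has finite cost, every transport map is a minimizer. Since $\mu$ and
$\nu$ have no atoms, there is a Borel isomorphism of $X$ taking $\mu$ to $\nu$
\cite[Theorem 17.41]{Kec}, and we take it as $T$.
\end{proof}

\section{Notation}
\label{S:notation}

\begin{tabbing}
\hspace{3.2cm}\=\kill
$H$, $|\cdot|$, $\langle\cdot,\cdot\rangle$ \> Cameron--Martin space, its norm and its inner product\\
$\mathcal P(X)$ \> Borel probability measures on $X$\\
$F_\sharp\alpha$ \> image of the measure $\alpha$ under the map $F$\\
$\Pi(\mu,\nu)$ \> plans with marginals $\mu$ and $\nu$\\
$\I$, $\J$ \> primary and secondary cost, Section \ref{Ss:over}\\
$T_t(x,y)$ \> the point $(1-t)x+ty$\\
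$\alpha\le\beta+\delta$ \> $\alpha(B)\le\beta(B)+\delta$ for all Borel sets $B$\\
$P_d$, $\gamma_d$, $\mu_d$, $\nu_d$ \> projections and projected measures, Section \ref{S:wiener}\\
$\pi_x$, $b(x)$ \> conditional law and mean displacement, Section \ref{S:criterion}\\
$c_\ve$ \> smooth approximating cost, Section \ref{S:approx}
\end{tabbing}

\end{document}
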